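\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Analytic self-maps of $\times a$-invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-constant real-analytic functions $f$ that map an infinite, proper, closed $\times a$-invariant set $X\subseteq[0,1]$ into itself. They are affine with $\log|f'|/\log a\in\Q$, apart from one family, modelled on $x\mapsto x^{d}$ acting on $\{0\}\cup\{a^{-n}\}$. This proves Hochman's conjecture on jointly invariant sets for maps of the circle, and shows that on the line it fails only for this family. We assume neither transitivity nor positive entropy, and $f$ may contract and have critical points. We also obtain versions for smooth maps. The proof combines a count of the $2$-jets of compositions of $f$ and $\times a$ with an application of van der Waerden's theorem to Taylor coefficients.
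\end{abstract}

\section{Introduction}

Fix an integer $a\geq2$ and write $T_{a}x=ax\bmod1$, viewed as a map of $[0,1]$ or of $\T=\R/\Z$. A set $X$ is invariant if $T_{a}X\subseteq X$, and \emph{non-trivial} if it is infinite and is not the whole space. For $r\neq0$ write $r\sim a$ if $\log|r|/\log a\in\Q$. Non-trivial closed invariant sets are plentiful, but by a theorem of Furstenberg \cite{F} none of them is preserved by a second map $T_{b}$ with $b\not\sim a$.

Hochman \cite{H18} investigated what happens when $T_{b}$ is replaced by a smooth map $f$, which need not commute with $T_{a}$ (for self-similar sets, related questions were studied in \cite{EKM,FHR}). He proved that a non-trivial closed invariant set $X$ which is perfect and transitive is not mapped \emph{onto} itself by any $C^{1}$ map with piecewise strictly monotone derivative, and that its affine self-maps have slope $\sim a$ \cite[Theorem 2]{H18}. The same theorem shows that an analytic $f$ with $f(X)\subseteq X$ is affine when $X$ is minimal, and \cite[Theorem 3]{H18} gives this when $\dim X>0$. He conjectured that no hypothesis on $X$ is needed: a non-affine real-analytic map of $\R$ or $\T$ should share no non-trivial closed invariant set with $T_{a}$ \cite[Conjecture 4]{H18}.

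The later results known to us concern typical maps. Lamprinakis \cite{L} treated generic expanding Markov maps and invariant sets of dimension below $1/2$. Tong \cite{T} proved that if $f$ is a locally bi-Lipschitz circle map and $g$ is a $C^{1+\alpha}$ expanding one, then $f+t$ and $g$ act minimally for all $t$ outside a set of dimension zero. These results do not decide the question for a given $f$.

Our main theorem settles the conjecture.

\begin{thm}\label{thm:analytic}
Let $X\subseteq[0,1]$ be closed, non-trivial and $T_{a}$-invariant. Let $f$ be a non-constant real-analytic function on an open interval containing $[0,1]$, with $f(X)\subseteq X\bmod1$. Then one of the following holds.
\begin{enumerate}
\item\label{case:affine} $f$ is affine and $f'\sim a$.
\item\label{case:monomial} $f(x)=p+c(x-p)^{d}\bmod1$, where $d\geq2$, $c\in\Q$, and $p\in[0,1]$ satisfies $ap=p\bmod1$. Moreover $X\subseteq\Q$, and modulo $1$ the only accumulation point of $X$ is $p$.
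\end{enumerate}
In particular, (\ref{case:affine}) holds if $X$ is uncountable, or if $f$ is the lift of an analytic map of $\T$.
\end{thm}

The second alternative occurs for every such $p$ and $d$. For $p<1$ take $X=\{p\}\cup\{p+a^{-n}:n\geq1\}$ and $f(x)=p+(x-p)^{d}$; the case $p=1$ is the mirror image of $p=0$. So the conjecture is true on the circle, while on the line it must be amended to allow (\ref{case:monomial}).

Much of the argument works without analyticity. Put
\[
\Delta f=f'\cdot f''\cdot\bigl(f'f'''-2(f'')^{2}\bigr),
\]
and call $f$ \emph{non-degenerate} at $x$ if $\Delta f(x)\neq0$. This means that $f'(x)\neq0$ and that the first two derivatives of $1/f'$ are non-zero at $x$. We say that $f$ is \emph{piecewise of finite type} if $[0,1]$ can be cut into finitely many intervals, inside each of which $f$ agrees with a function that is $C^{\infty}$ on the closed interval and for which $\Delta f$ has no zero of infinite order there.

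\begin{thm}\label{thm:smooth}
Let $X\subseteq\T$ be closed, non-trivial and $T_{a}$-invariant. Suppose that $f$ is piecewise of finite type and maps all but finitely many points of $X$ into $X$. Then at some $T_{a}$-periodic point $p$, a one-sided Taylor series of $f$ has the form $v+c(x-p)^{d}$ with $d\geq2$.
\end{thm}

Both theorems rest on a local statement. A \emph{local self-map} of $X$ is a $C^{1}$ map $f$ from an open arc $I$ to $\T$ with $f(X\cap I)\subseteq X$. We write $X'$ for the set of accumulation points of $X$.

\begin{thm}\label{thm:local}
Let $X\subseteq\T$ be closed, non-trivial and $T_{a}$-invariant. There is a non-empty closed invariant set $Z\subseteq X'$ such that every $C^{3}$ local self-map of $X$ is degenerate at all points of $Z$ in its domain. In particular, no $C^{3}$ map that is non-degenerate on $X'$ maps $X$ into itself.
\end{thm}

It matters here that the target is $X$ itself. Hochman also proved that for $a\not\sim b$ no $C^{2}$-diffeomorphism takes a non-trivial closed $T_{a}$-invariant set onto a $T_{b}$-invariant one \cite[Theorem 1]{H18}. In that result ``onto'' cannot be weakened to ``into'', at any finite smoothness.

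\begin{thm}\label{thm:embedding}
There is an infinite minimal $T_{a}$-invariant set $X$ such that, for all integers $b\geq2$ and $k\geq1$, the maps that send $X$ into a proper closed $T_{b}$-invariant set are dense in $C^{k}(\T,\T)$. In particular, they include diffeomorphisms.
\end{thm}

By contrast, for $a\not\sim b$ the identity is never such a map \cite{H26}, and for sets of positive dimension no $C^{2}$-diffeomorphism is \cite{HS}. We do not know whether Theorem \ref{thm:embedding} holds for $k=\infty$. We also do not know whether $\Delta f$ can be replaced by $f'f''$ in Theorem \ref{thm:local}, and our results do not contain the $C^{1}$ statements of \cite{H18}.

The new part of the proofs is the case $\dim X=0$. The method of \cite{H18} compares the local difference sets of $X$ at $x$ and at $f(x)$, and transitivity is what makes them equal. We count instead. The $2$-jet of a composition $w$ of $f$ and $T_{a}$ can be read off, to exponential accuracy, from its values at three nearby points of $X$. These values lie in $X$, so there are only subexponentially many distinguishable jets. On the other hand, the classical non-linearity $w''/(w')^{2}$ records how long ago $f$ was applied, and from this we produce exponentially many. That proves Theorem \ref{thm:local}. The argument breaks down when orbits spend long stretches near periodic points at which $f$ is degenerate. Near such a point, however, $X$ contains a geometric sequence, and this forces all Taylor coefficients of its self-maps there into one set of dimension zero. Only monomials survive this restriction.

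Section \ref{sec:dim} collects facts about dimension and deals with the case $\dim X>0$. Section \ref{sec:taylor} develops the restriction on Taylor coefficients. Theorems \ref{thm:local}, \ref{thm:smooth} and \ref{thm:analytic} are proved, in this order, in Sections \ref{sec:local}--\ref{sec:analytic}, and Theorem \ref{thm:embedding} in Section \ref{sec:embedding}.

\section{Dimension}\label{sec:dim}

From now on $X$ is a non-trivial closed $T_{a}$-invariant subset of $\T$, and $\tX\subseteq\R$ is its preimage, so $a\tX\subseteq\tX$. The set $X'$ is non-empty, closed and invariant. We identify maps of arcs with their lifts when convenient.

We write $\dim$ for Hausdorff dimension, and call a bounded set \emph{thin} if its upper box dimension is zero. We use the following standard facts.
\begin{enumerate}
\item The Hausdorff and box dimensions of $X$ both equal $h_{top}(X,T_{a})/\log a$ \cite{F}. Thus $X$ is thin if $\dim X=0$.
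\item Subsets, finite unions, finite products and Lipschitz images of thin sets are thin.
\item\label{fact:ifs} Let two $C^{1}$ contractions of a compact interval $J$ have non-vanishing derivatives and disjoint images. A non-empty closed subset of $J$ which both map into itself contains their attractor, and so has positive dimension. Passing to iterates, the same is true for two increasing affine contractions of $\R$ with different fixed points.
\end{enumerate}

We need a global version of the local difference set of \cite{H18}, namely
\[
\Theta=\{\log_{a}|t|\bmod1\;:\;t\in\tX-\tX,\ 0<|t|\leq1\}.
\]
The set $\tX-\tX$ is closed, symmetric and stable under multiplication by $a$, so $\Theta$ is the image of $(\tX-\tX)\cap[1/a,1]$. Hence $\Theta$ is compact, and it is thin if $\dim X=0$.

For positive dimension we give a set-theoretic form of the argument sketched in \cite[Section 6]{H18}. A set $K\subseteq\R$ is \emph{porous} if for some $c>0$ every interval $I$ contains an interval of length $c|I|$ disjoint from $K$.

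\begin{thm}[{Hochman \cite[Theorem 4]{H17}}]\label{thm:porous}
If $K\subseteq\R$ is compact and porous with $\dim K>0$, and $\Phi\subseteq(0,\infty)\times\R$ is compact with $\dim\Phi>0$, then $\dim\bigcup_{(r,t)\in\Phi}(rK+t)>\dim K$.
\end{thm}

Note that $\tX\cap[0,1]$ is porous. Indeed, a power of $a$ expands any short interval to one of length between $2$ and $2a$, and the latter contains a gap of $\tX$ of fixed length, which we can pull back.

\begin{prop}\label{prop:positive}
Suppose $\dim X>0$. There are a non-empty closed invariant set $Z\subseteq X'$, all of whose non-empty relatively open subsets have positive dimension, and a closed set $\Omega\subseteq\T$ with $\dim\Omega=0$, with the following property. If $f$ is a local self-map of $X$ defined at $x\in Z$, and $f'(x)\neq0$, then $\log_{a}|f'(x)|\in\Omega$.
\end{prop}

\begin{proof}
Let $s=\dim X$. An ergodic measure of maximal entropy on $X$ gives a stationary ergodic process of base-$a$ digits $(\omega_{i})_{i\in\Z}$, of entropy $s\log a$, such that $x=\sum_{i\geq1}\omega_{i}a^{-i}\in\tX$ almost surely. Let $\eta_{n}$ be the law of $\sum_{i\geq1}\omega_{n+i}a^{-i}$ given $(\omega_{i})_{i\leq n}$. By the ergodic theorem, the conditional probability of $\omega_{1}\ldots\omega_{m}$ given $(\omega_{i})_{i\leq0}$ is almost surely $a^{-sm+o(m)}$. So $\eta_{0}$ almost surely gives no mass to sets of dimension less than $s$, and neither does the law of $x$. Let $Z$ be the support of this law modulo $1$.

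Fix a typical value $\eta$ of $\eta_{0}$ lying in the support of the distribution of $\eta_{0}$, and let $K=\supp\eta$. Then $K\subseteq\tX\cap[0,1]$ and $\dim K=s$. By Theorem \ref{thm:porous}, applied to $K$ and $-K$, the compact set
\[
\Phi=\{(r,t)\;:\;1\leq|r|\leq a,\ 0\leq t\leq1,\ rK+t\subseteq\tX\}
\]
has dimension zero. Put $\Omega=\{\log_{a}|r|\bmod1:(r,t)\in\Phi\}$.

Let $x_{n}=\sum_{i=1}^{n}\omega_{i}a^{-i}$. Almost surely $x_{n}+a^{-n}\supp\eta_{n}\subseteq\tX$ for all $n$, and by ergodicity $\eta_{n}\to\eta$ along a subsequence. Along it, each point of $K$ is a limit of points of $\supp\eta_{n}$. Let $f$ be a local self-map with $f'(x)\neq0$, and choose $j\in\Z$ so that $r=a^{j}f'(x)$ satisfies $1\leq|r|\leq a$. Uniformly in $y\in[0,1]$,
\[
a^{n+j}f(x_{n}+a^{-n}y)=a^{n+j}f(x_{n})+ry+o(1).
\]
Along a further subsequence $a^{n+j}f(x_{n})$ tends modulo $1$ to some $t\in[0,1]$, and then $(r,t)\in\Phi$. This proves the assertion for a dense set of $x\in Z$. It extends to all of $Z$ because $f'$ is continuous and $\Omega$ is closed.
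\end{proof}

\section{Taylor coefficients and the difference set}\label{sec:taylor}

The point of the next lemma is that the same set $\Theta$ serves for coefficients of every order.

\begin{lem}\label{lem:coeff}
Let $b$ be a power of $a$ and let $g$ be $C^{\infty}$ on $[0,\varepsilon_{0})$, with Taylor series $\sum c_{j}s^{j}$ at $0$. If $g(b^{-n})\in\tX$ for all large $n$, then $\log_{a}|c_{k}|\in\Theta$ whenever $k\geq1$ and $c_{k}\neq0$.
\end{lem}

\begin{proof}
Fix $i\in\Z$ with $|b^{i}c_{k}|\leq1$. It is enough to show that $b^{i}c_{k}\in\tX-\tX$. Let $\varepsilon>0$ and let $N$ be large. Partition $\T^{k}$ into finitely many sets of diameter less than $\varepsilon$, and colour each positive multiple $n$ of $N$ by the set containing $(b^{(k-j)n+i}c_{j})_{0\leq j<k}$. By van der Waerden's theorem there are multiples $n,t>0$ of $N$ such that $n,n-t,\ldots,n-k!\,t$ are positive and have the same colour. This progression includes $n_{j}=n-k!\,t/(k-j)$ for $0\leq j<k$. By Taylor's formula,
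\begin{align*}
b^{kn+i}g(b^{-n}) & =\sum_{j<k}b^{(k-j)n+i}c_{j}+b^{i}c_{k}+O(b^{-N}),\\
b^{kn+i-k!t}g(b^{-n}) & =\sum_{j<k}b^{(k-j)n_{j}+i}c_{j}+O(b^{-N}).
\end{align*}
For large $N$ both exponents on the left are positive, so both left-hand sides lie in $\tX$. The two sums agree modulo $1$ to within $k\varepsilon$. Thus $b^{i}c_{k}$ is within $k\varepsilon+O(b^{-N})$ of the closed set $\tX-\tX$.
\end{proof}

If $\dim X=0$ then $\{2\theta-\theta'-\theta'':\theta,\theta',\theta''\in\Theta\}$ is compact and thin. The sequence $\log_{a}(1+1/k)$ has box dimension $1/2$, so in this case there is $k_{0}\geq2$ with
\begin{equation}\label{eq:factorial}
\log_{a}(1+1/k_{0})\notin\{2\theta-\theta'-\theta'':\theta,\theta',\theta''\in\Theta\}.
\end{equation}
We use this to exclude coefficients that behave like those of the exponential function: if $\gamma_{i}=C\lambda^{i}/i!$ then $\gamma_{k}^{2}/(\gamma_{k-1}\gamma_{k+1})=1+1/k$.

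\begin{defn}
An \emph{end} of $X$ over a $T_{a}$-periodic point $p$ is a pair $e=(p,\sigma)$, $\sigma=\pm1$, such that
\[
X_{e}=\{s>0:p+\sigma s\in X\bmod1\}
\]
accumulates at $0$. A \emph{germ} from $e$ to an end $e'$ is a $C^{\infty}$ function $h$ on some $[0,\varepsilon)$ with $h(s)=cs^{d}+O(s^{d+1})$, where $c>0$ and $d\geq1$, such that $h(X_{e}\cap(0,\varepsilon))\subseteq X_{e'}$.
\end{defn}

Germs can be composed. If $b$ is a power of $a$ with $T_{b}p=p$, then $bX_{e}\subseteq X_{e}$, and we set
\[
W_{e}=\bigcap_{i\geq0}b^{i}X_{e}.
\]
The intersection is decreasing, so it does not depend on the choice of $b$. It has the following properties.
\begin{enumerate}
\item[(W1)] $W_{e}$ is closed in $(0,\infty)$, and $bW_{e}=W_{e}\subseteq X_{e}$.
\item[(W2)] If $s_{n}\in X_{e}$, $k_{n}\to\infty$ and $b^{k_{n}}s_{n}\to t>0$, then $t\in W_{e}$, because $b^{-i}t=\lim b^{k_{n}-i}s_{n}\in X_{e}$. In particular $W_{e}\neq\emptyset$.
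\item[(W3)] If $h=cs^{d}+\cdots$ is a germ from $e$ to $e'$ and $t\in W_{e}$, then $ct^{d}\in W_{e'}$. To see this, take $b$ fixing both base points and apply (W2) to $h(b^{-n}t)$.
\end{enumerate}

\begin{prop}\label{prop:germs}
If $\dim X=0$, then the Taylor series of any germ from an end to itself is a monomial.
\end{prop}

\begin{proof}
Let $e=(p,\sigma)$ and $b$ be as above, and fix $t\in W_{e}$. If $g=\sum g_{k}s^{k}$ is a germ from $e$ to $e$, then Lemma \ref{lem:coeff} applies to $s\mapsto p+\sigma g(ts)$, and gives
\begin{equation}\label{eq:coeff}
\log_{a}|g_{k}t^{k}|\in\Theta\qquad\text{whenever }g_{k}\neq0.
\end{equation}
Suppose that $h$ is such a germ, of order $d$, and is not a monomial.

Assume first that $d=1$, so $h=\lambda s+cs^{k}+\cdots$ with $k\geq2$ and $c\neq0$. Consider all germs from $e$ to $e$ of the form $g=g_{1}s+g_{k}s^{k}+\cdots$ with $g_{1}>0$, and put $u(g)=g_{k}/g_{1}^{k}$. By (\ref{eq:coeff}), either $u(g)=0$ or $\log_{a}|u(g)|$ belongs to the compact thin set $\{\theta-k\theta':\theta,\theta'\in\Theta\}$. So the closure of the set of values $u(g)$ has dimension zero. But
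\[
u(b^{n}h\circ g)=(b^{n}\lambda)^{1-k}\,(u(g)+c/\lambda).
\]
For two different large $n$ these are affine contractions with different fixed points, contradicting fact (\ref{fact:ifs}) of Section \ref{sec:dim}.

Now let $d\geq2$. As a formal series, $h=cs^{d}\exp\psi$ with $\psi=\beta s^{q}+\cdots$, $q\geq1$ and $\beta\neq0$. By induction the $m$-th iterate of $h$ is
\[
h^{m}=c_{m}s^{d^{m}}\exp(d^{m-1}\varphi_{m}),\qquad\varphi_{m}=\sum_{j<m}d^{-j}\psi\circ h^{j},
\]
with $c_{m}>0$. Since $\psi\circ h^{j}$ has order $qd^{j}$, the series $\varphi_{m}$ begins with $\beta s^{q}$ and each of its coefficients is eventually independent of $m$. Hence, for fixed $i$ and $m\to\infty$, the coefficient of $s^{d^{m}+qi}$ in $h^{m}(ts)$ is
\[
\gamma_{i}=c_{m}t^{d^{m}}\frac{(d^{m-1}\beta t^{q})^{i}}{i!}(1+o(1)).
\]
Thus $\gamma_{k_{0}}^{2}/(\gamma_{k_{0}-1}\gamma_{k_{0}+1})\to1+1/k_{0}$. By (\ref{eq:coeff}) this contradicts (\ref{eq:factorial}), because the set there is closed.
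\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

If $\dim X>0$, take $Z$ from Proposition \ref{prop:positive}. If a local self-map $f$ were non-degenerate at $z\in Z$, then $\log_{a}|f'|$ would be bi-Lipschitz near $z$, and would force $\dim\Omega>0$.

So assume $\dim X=0$, and let $N(r)$ be the least number of closed arcs of length $r$ that cover $X$. Let $U\subseteq\T$ be the open set of points at which some $C^{3}$ local self-map is non-degenerate. The set of $x\in X'$ whose orbit avoids $U$ is closed and invariant. We suppose that it is empty, and derive a contradiction.

By compactness there are closed arcs $I_{1},\ldots,I_{r}$ of length less than $1/2$, non-degenerate $C^{3}$ local self-maps $f_{i}$ defined on neighbourhoods of the $I_{i}$, and an integer $H$, such that the interiors of the sets $T_{a}^{-h}I_{i}$, $0\leq h<H$, cover $X'$. They then cover all of $X$ except a finite set $E$ of isolated points. Fix $0<\rho<1/10$ such that $f_{i}$ is defined on the closed $\rho$-neighbourhood of $I_{i}$, and each point of $E$ is more than $\rho$ away from all other points of $X$.

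A \emph{word} at $x$ is a composition of the maps $T_{a},f_{1},\ldots,f_{r}$ in which $f_{i}$ is applied only when the current image of $x$ lies in $I_{i}$. Its \emph{state} is
\[
\bigl(w(x),\ w''(x)/w'(x)^{2}\bigr)\in\T\times\R,
\]
and we use the maximum metric on states. With $A_{i}=f_{i}''/(f_{i}')^{2}=-(1/f_{i}')'$, the chain rule shows that the maps act on states by
\begin{equation}\label{eq:action}
T_{a}:(y,u)\mapsto(T_{a}y,\,u/a),\qquad f_{i}:(y,u)\mapsto\bigl(f_{i}(y),\,A_{i}(y)+u/f_{i}'(y)\bigr).
\end{equation}

\begin{claim}\label{claim:triple}
There are arbitrarily small $\delta>0$ for which $X$ contains points $x_{0},x_{1},x_{2}$ with mutual distances in $[\delta^{5},\delta]$.
\end{claim}

\begin{proof}
The set $\tX-\tX$ contains arbitrarily small positive numbers, so it meets $[a^{-n-1},a^{-n})$ for every $n\geq0$. Hence $N(\delta)^{2}\geq c\log(1/\delta)$ for some $c>0$. If the claim failed then, for all small $\delta$, the part of $X$ in any arc of length $\delta$ could be covered by two arcs of length $\delta^{5}$. This would give $N(\delta^{5^{k}})\leq2^{k}N(\delta)$, and so $c\,5^{k}\log(1/\delta)\leq4^{k}N(\delta)^{2}$ for all $k$, which is false.
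\end{proof}

\begin{claim}\label{claim:upper}
There is $M>1$ with the following property. Let $\ell\geq1$, and let $\delta\leq M^{-\ell}$ and $x_{0},x_{1},x_{2}$ be as in Claim \ref{claim:triple}. Then no word of length at most $\ell$ at $x_{0}$ takes $x_{0}$ into $E$, and any $\sqrt{\delta}$-separated set of states of such words has at most $N(\delta^{11})^{3}$ elements.
\end{claim}

\begin{proof}
Let $J$ be the short arc spanned by the three points. By induction and the chain rule there is a constant $M_{0}$ such that, if $M$ is large, each such word $w$ is defined on $J$, maps $X\cap J$ into $X$, and satisfies $|w(J)|\leq\rho$ and
\[
|w'|,\ |w'|^{-1},\ |w''|,\ |w'''|\leq M_{0}^{\ell}\qquad\text{on }J.
\]
So $w(x_{0})$ and $w(x_{1})$ are distinct points of $X$ at distance at most $\rho$, whence $w(x_{0})\notin E$.

Cover $X$ by $N(\delta^{11})$ arcs of length $\delta^{11}$. Suppose that two words send $x_{j}$ into the same arc for each $j=0,1,2$. Then suitable lifts of them differ by at most $\delta^{11}$ at the three points, so their first and second divided differences differ by $O(\delta)$. The divided differences of $w$ approximate $w'(x_{0})$ and $w''(x_{0})/2$ to within $M_{0}^{\ell}\delta$. The two states therefore differ by $O(M_{0}^{5\ell}\delta)$, which is less than $\sqrt{\delta}$ if $M$ is large.
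\end{proof}

\begin{claim}\label{claim:lower}
There is an integer $C$ with the following property. If $m\geq1$, $x\in X$, and no word of length at most $Cm$ at $x$ takes $x$ into $E$, then the states of these words include a $C^{-m}$-separated set of size $2^{m}$.
\end{claim}

\begin{proof}
By non-degeneracy there is $K\geq2$ such that $|f_{i}'|$, $|A_{i}|$ and $|A_{i}'|$ lie between $1/K$ and $K$ on $I_{i}$, for every $i$. Fix $\Lambda=a^{L}\geq8K^{3}a^{H}$. For $j\geq1$, say that a state $(y,u)$ has \emph{level} $j$ if $y\in X\cap\bigcup I_{i}$ and $|u|\leq2K\Lambda^{-j}$. It then also has every smaller level.

For $n\geq1$, the \emph{$n$-step} acts on a state $(y,u)$ of level $1$ as follows. Apply $f_{i}$, where $i$ is least with $y\in I_{i}$. Then apply $T_{a}^{nL+h}$, where $0\leq h<H$ is least such that the resulting point lies in $\bigcup I_{i}$. Such an $h$ exists as long as our words avoid $E$. By (\ref{eq:action}) the new state $(y^{*},u^{*})$ has
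\begin{equation}\label{eq:step}
u^{*}=a^{-h}\Lambda^{-n}\bigl(A_{i}(y)+u/f_{i}'(y)\bigr).
\end{equation}
Since $|u/f_{i}'(y)|\leq1/(2K)$, we get
\begin{equation}\label{eq:levels}
4K\Lambda^{-n-1}\leq|u^{*}|\leq2K\Lambda^{-n}.
\end{equation}
So the new state has level $n$, and it is at least $2K\Lambda^{-n-1}$ away from the result of any $n'$-step with $n'>n$.

A step may merge different states, because $T_{a}$ is not injective. We control this as follows.

\begin{quote}
$(*)$ There are an integer $C_{0}$ and constants $c_{n}>0$ such that, if $S$ is an $\varepsilon$-separated set of states of level $j$ and $\varepsilon\leq1$, then the image of $S$ under the $n$-step contains a $c_{n}\varepsilon$-separated set of size at least $|S|/(C_{0}N(\Lambda^{-n}))$. If $n\leq j$, it contains one of size at least $|S|/C_{0}$.
\end{quote}

To prove $(*)$ we may assume, at the cost of a factor $rH$, that $i$ and $h$ are the same throughout $S$. Put $\gamma=1/(2Ka^{H})$ and cut $I_{i}$ into consecutive cells of length $\gamma\Lambda^{-n}$, the last possibly shorter. The map $T_{a}^{nL+h}f_{i}$ sends each cell diffeomorphically onto an arc of length at most $1/2$. So over a single cell $y$ is a Lipschitz function of $y^{*}$, and by (\ref{eq:step}) $u$ is a Lipschitz function of $(y^{*},u^{*})$, with constants depending only on $n$. Hence distinct states of $S$ over one cell have images at least $c_{n}\varepsilon$ apart, where we may take $c_{n}\leq a^{-H}\Lambda^{-2n}$. Since $X$ meets at most $(1/\gamma+2)N(\Lambda^{-n})$ cells, the first assertion follows by keeping the most popular cell.

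Now let $n\leq j$, and suppose that the images of $(y,u),(y',u')\in S$ are less than $c_{n}\varepsilon$ apart. By (\ref{eq:step}),
\[
|A_{i}(y)-A_{i}(y')|\leq\Lambda^{-n}+4K^{2}\Lambda^{-j}\leq5K^{2}\Lambda^{-n},
\]
so $|y-y'|\leq5K^{3}\Lambda^{-n}$. Number the cells consecutively and keep only the most popular residue class modulo $\lceil5K^{3}/\gamma\rceil+2$. Within this class $y$ and $y'$ must lie in the same cell, so the two states coincide. The modulus does not depend on $n$, and $(*)$ follows.

Put $R=2C_{0}$. As $X$ is thin, we can fix $k$ with $2^{k}\geq2C_{0}N(\Lambda^{-kR-1})$. Given an $\varepsilon$-separated set $S$ of level $1$, apply the $(kR+1)$-step and use $(*)$. This gives a separated set of level $kR+1$ and size at least $2^{1-k}|S|$.

Next, for $t=k,k-1,\ldots,1$ in turn, apply to the current set, which has level $tR+1$, each of the $n$-steps with $(t-1)R<n\leq tR$. Replace it by the union of the $R$ sets provided by $(*)$. By (\ref{eq:levels}) these sets are separated from one another. So the union has level $(t-1)R+1$, it is at least $R/C_{0}=2$ times as large as the previous set, and the separation has dropped by a bounded factor.

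At the end we have a set of level $1$ and size at least $2|S|$. The words have grown by a bounded length and the separation has dropped by a bounded factor, with bounds independent of $S$ and $\varepsilon$. Start from one state $(T_{a}^{h}x,0)$ of level $1$, and repeat this procedure $m$ times.
\end{proof}

To finish, take $\delta$ and $x_{0}$ from Claim \ref{claim:triple} and let $m=\lfloor\kappa\log(1/\delta)\rfloor$, where $\kappa>0$ is a constant so small that $\delta\leq M^{-Cm}$ and $C^{-m}\geq\sqrt{\delta}$. Claims \ref{claim:upper} and \ref{claim:lower} give $N(\delta^{11})^{3}\geq2^{m}$. This holds for arbitrarily small $\delta$, contradicting the thinness of $X$.

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Let $B\subseteq\T$ be a finite set outside which $f$ is smooth, is non-degenerate, and maps $X$ into $X$. The set $Z$ of Proposition \ref{prop:positive} is infinite and $f$ is degenerate on $Z\setminus B$, so $\dim X>0$ is impossible. Thus $\dim X=0$.

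At each end $e=(p,\sigma)$ we have an expansion
\begin{equation}\label{eq:expansion}
f(p+\sigma s)=z_{e}+cs^{d}+O(s^{d+1})\qquad(s\searrow0),
\end{equation}
with $z_{e}\in X$, $c\neq0$ and $d\geq1$. If $p'=T_{a}^{n}z_{e}$ is periodic, then $T_{a}^{n}f$ induces the germ $s\mapsto\sigma'a^{n}(f(p+\sigma s)-z_{e})$ from $e$ to the end $(p',\sigma')$, where $\sigma'$ is the sign of $c$. We call this an \emph{$f$-germ}.

\begin{prop}\label{prop:cycle}
Under the hypotheses of Theorem \ref{thm:smooth} there is a cycle of ends $e_{0},e_{1},\ldots,e_{m}=e_{0}$, $m\geq1$, with an $f$-germ from each end to the next. The Taylor series of each germ in such a cycle is a monomial of degree at least $2$.
\end{prop}

This clearly implies the theorem.

\medskip\noindent\textbf{The germs in a cycle are monomials}: Let $h$ be one of them, and let $g$ be the composition of the others around the cycle (the identity if $m=1$). Let $b$ be a power of $a$ fixing all the base points. Both $g\circ h$ and $g\circ(bh)$ are germs from an end to itself, so they are monomials by Proposition \ref{prop:germs}. If $g$ has order $q$, comparing leading terms gives $g(bh)=b^{q}g(h)$ as formal series. Hence $g(by)=b^{q}g(y)$, so $g$ is a monomial. Then the $q$-th power of $h$ is a monomial, and so is $h$. Its degree is at least $2$ because $\Delta f$ has no zero of infinite order.

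\medskip\noindent\textbf{Orbits that keep away from $B$}: Let $P$ be the set of $T_{a}$-periodic points in $B$, and let $b$ be a power of $a$ such that $T=T_{b}$ fixes them. Choose $\eta>0$ such that $(b+1)\eta$ is less than $1/2$ and less than all distances between distinct points of $B\cup TB$. Let $U=\{x:\dist(x,B)>\eta\}$. Then
\begin{equation}\label{eq:trapped}
\text{a }T\text{-orbit that avoids }U\text{ lies in }B\text{, and so ends in }P.
\end{equation}
Indeed, write its points as $\beta_{n}+\varepsilon_{n}$ with $\beta_{n}\in B$ and $|\varepsilon_{n}|\leq\eta$. The choice of $\eta$ forces $T\beta_{n}=\beta_{n+1}$ and $\varepsilon_{n+1}=b\varepsilon_{n}$, so all $\varepsilon_{n}$ vanish.

Fix $L$ such that $g=T^{L}f$ satisfies $|g'|\geq2$ wherever $\dist(\cdot,B)\geq\eta/2$. Call a composition of $T$ and $g$ \emph{admissible} at $z$ if $g$ is applied only when the current image of $z$ lies in $U$. Let $\mathcal{O}(z)$ be the set of images of $z$ under these compositions, including $z$ itself.

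If $w$ is admissible at $z$, then its local inverse is defined on the $\eta/2$-neighbourhood of $w(z)$, because the inverse of each factor contracts by at least $2$. Summing a geometric series shows that $\log|(w^{-1})'|$ is Lipschitz there, with a constant independent of $w$. Consequently, uniformly in $w$,
\begin{equation}\label{eq:distortion}
w(z+\xi)=w(z)+w'(z)\xi\,(1+o(1))\qquad\text{as }w'(z)\xi\to0,
\end{equation}
and this point lies in $X$ if $z+\xi$ does.

\begin{claim}\label{claim:limit}
Let $e$ be an end over a point of $P$, with $\mathcal{O}(z_{e})$ infinite, and let $d$ be as in (\ref{eq:expansion}). Then there are an end $e'$ over a point of $P$, and numbers $t\in W_{e'}$ and $\kappa\neq0$, such that $t+\kappa v^{d}\in W_{e'}$ for all sufficiently small $v\in W_{e}$.
\end{claim}

\begin{proof}
Write $e=(p,\sigma)$ and $z=z_{e}$. The closure $Y$ of $\mathcal{O}(z)$ is a non-trivial $T$-invariant subset of $X$, and $g(Y\cap U)\subseteq Y$. Since $g$ is non-degenerate on $U$, Theorem \ref{thm:local} gives a $T$-orbit in $Y'$ that avoids $U$. By (\ref{eq:trapped}) there is a point $p'\in P\cap Y'$. So there are admissible $w_{n}$ with $w_{n}(z)=p'+\sigma's_{n}$, where $\sigma'$ is a fixed sign and $0<s_{n}\to0$. Let $e'=(p',\sigma')$.

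After passing to a subsequence, we can choose integers $k_{n},j_{n}$ with
\[
b^{k_{n}}s_{n}\to t>0,\qquad\sigma'c\,b^{k_{n}-dj_{n}}w_{n}'(z)\to\kappa\neq0.
\]
Here $k_{n}\to\infty$, and $j_{n}\to\infty$ because $|w_{n}'(z)|\geq1$. By (W2), $t\in W_{e'}$. For $v\in W_{e}$ and large $n$, (\ref{eq:expansion}) and (\ref{eq:distortion}) show that $X$ contains
\[
w_{n}\bigl(f(p+\sigma b^{-j_{n}}v)\bigr)=p'+\sigma'b^{-k_{n}}\bigl(t+\kappa v^{d}+o(1)\bigr).
\]
By (W2) again, $t+\kappa v^{d}\in W_{e'}$ whenever this number is positive.
\end{proof}

\noindent\textbf{Existence of a cycle}: Let $Q$ consist of $P$ together with the periodic points in the sets $U\cap\mathcal{O}(z_{e})$, where $e$ runs over those ends over $P$ for which $\mathcal{O}(z_{e})$ is finite. The set of ends over $Q$ is finite. It is non-empty, since $P\cap X'\neq\emptyset$ by Theorem \ref{thm:local} and (\ref{eq:trapped}).

We draw an edge from each end $e$ over $Q$ to an end over $Q$. If Claim \ref{claim:limit} applies to $e$, we draw a \emph{limit edge} to the end $e'$ it provides. Otherwise $T^{L}z_{e}$ lies in one of the finite sets used to define $Q$. Its $T$-orbit falls into a periodic orbit inside that set, which meets $U$ or $P$ by (\ref{eq:trapped}), and so meets $Q$. Thus there is an $f$-germ from $e$ to an end over $Q$, and we use it as the edge.

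This finite graph has a cycle, and it remains to show that a cycle contains no limit edge. By Claim \ref{claim:limit} and (W3), each edge $e\to e'$ carries a polynomial $t+\kappa v^{d}$, with $t\geq0$ and $\kappa\neq0$, which is positive for small $v>0$ and maps all small elements of $W_{e}$ into $W_{e'}$. Let $b_{1}$ be a power of $b$ fixing all points of $Q$. By (W1) we may precompose these polynomials with multiplication by $b_{1}^{-n}$, which makes any given compact subinterval of $(0,\infty)$ small enough.

Suppose that the cycle contains a limit edge $e\to e'$, with data $t>0$, $\kappa$, $d$, and let $J=[t/2,2b_{1}t]$. Composing rescaled polynomials along the rest of the cycle gives a polynomial $\varphi:J\to(0,\infty)$ with $\varphi'\neq0$ on $J$ and $\varphi(W_{e'}\cap J)\subseteq W_{e}$. For large $n$ the maps
\[
\varphi_{0}=t+\kappa(b_{1}^{-n}\varphi)^{d},\qquad\varphi_{1}=b_{1}\varphi_{0}
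\]
are contractions of $J$ with non-vanishing derivatives and disjoint images. They map the closed set $W_{e'}\cap J$, which contains $t$, into itself. By fact (\ref{fact:ifs}) of Section \ref{sec:dim}, $\dim W_{e'}>0$. This contradicts $\dim X=0$, and proves Proposition \ref{prop:cycle}.

\section{Proof of Theorem \ref{thm:analytic}}\label{sec:analytic}

We replace $X$ by its image in $\T$, and regard $f$ as a map from $\T\setminus\{0\}=(0,1)$ to $\T$. It sends $X\setminus\{0\}$ into $X$.

\medskip\noindent\textbf{The affine case}: Let $f'\equiv r$. For each $k$, the first $k$ iterates of $f$ are defined and locally affine off a finite set. If $\dim X>0$, Proposition \ref{prop:positive} gives $k\log_{a}|r|\in\Omega$ for all $k$. If $\dim X=0$, apply the iterates to two distinct, very close points of $X$ in one component of the complement of this finite set. This shows that $\Theta$ contains a translate of $\{j\log_{a}|r|:0\leq j\leq k\}$ for every $k$. In the respective cases $\Omega$ and $\Theta$ are proper closed subsets of $\T$, so $\log_{a}|r|\in\Q$.

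\medskip\noindent\textbf{Reduction to monomials}: From now on $f$ is not affine. Suppose that $\Delta f\equiv0$. Then $1/f'$ is affine and non-constant, so $f=\alpha\log|x-x_{0}|+\beta$ with $\alpha\neq0$ and $x_{0}\notin[0,1]$. The second iterate of $f\bmod1$ has finitely many pieces $F(x)=f(f(x)-j)$, $j\in\Z$, and
\[
\Bigl(\frac{1}{F'}\Bigr)''=\Bigl(\frac{(x-x_{0})(f(x)-j-x_{0})}{\alpha^{2}}\Bigr)''=\frac{1}{\alpha(x-x_{0})}\neq0.
\]
So it is piecewise of finite type and its pieces have no critical points, contrary to Theorem \ref{thm:smooth}.

Hence $\Delta f\not\equiv0$, and Section \ref{sec:smooth} applies to $f$. We conclude that $\dim X=0$ and that
\[
f(x)=v+c(x-p)^{d},\qquad d\geq2,\quad c\neq0,
\]
where $p\in[0,1]$ is periodic modulo $1$. Note that $p$ is the only critical point of $f$. Put $B=\{0,p\}\subseteq\T$.

\begin{claim}
$X'$ is finite.
\end{claim}

\begin{proof}
Suppose not. Consider the closed $T_{a}$-invariant sets $Y\subseteq X$ with $f(Y\setminus B)\subseteq Y$ and $Y'$ infinite. Replacing $X$ by one with the fewest ends over $p$, we may assume that all of them have the same ends over $p$ as $X$.

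Apply Proposition \ref{prop:cycle} to $X'$. The ends in the resulting cycle lie over $p$, and its germs, being polynomials, are exactly monomials. Composing them gives an end $e=(p,\sigma)$ of $X'$ and a map $S(s)=\kappa s^{D}$ with $\kappa>0$ and $D\geq2$. Since $S$ is built from $f$ and $T_{a}$, it maps $X_{e}\cap(0,\rho]$ into itself for some $0<\rho<1$.

We pass to a coordinate in which $S$ is linear. Let $b$ be a power of $a$ fixing $p$, and put
\[
\tau(s)=\log_{b}(\kappa^{1/(D-1)}s)\bmod1,\qquad V=\tau(X_{e}\cap(0,\rho])=\tau(X_{e}\cap[\rho/b,\rho]).
\]
Then $\tau\circ S=T_{D}\circ\tau$, so $V$ is a closed, thin, $T_{D}$-invariant set. It is infinite because $e$ is an end of $X'$. Also, since $bX_{e}\subseteq X_{e}$,
\begin{equation}\label{eq:back}
s\geq1\text{ and }\tau(s)\in V\quad\Longrightarrow\quad s\in X_{e}.
\end{equation}
By Theorem \ref{thm:local} there is a $T_{D}$-minimal set $M\subseteq V'$ on which all $C^{3}$ local self-maps of $V$ are degenerate.

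Suppose first that $M$ is finite. Then $V$ has an end over some $\theta\in M$. By (W1) and (W2) for $V$, there are $t\neq0$ and a power $D_{1}$ of $D$ with $\theta+tD_{1}^{-n}\in V$ for all $n$. Choose $s_{0}>1$ with $\tau(s_{0})=\theta$, and let $G(y)=p+\sigma s_{0}b^{ty}$. By (\ref{eq:back}), $\tX$ contains $G(0)$, and $G(D_{1}^{-n})$ for all large $n$. So $\Theta$ contains the numbers
\[
\log_{a}|G(D_{1}^{-n})-G(0)|=\mathrm{const}-n\log_{a}D_{1}+o(1).
\]
These cannot be dense modulo $1$, so $D_{1}\sim a$. Thus Lemma \ref{lem:coeff} applies to $G$, with a common power of $a$ and $D_{1}$. But for $i\geq1$ the Taylor coefficients of $G$ are $\sigma s_{0}(t\log b)^{i}/i!$, which contradicts (\ref{eq:factorial}).

So $M$ is infinite and, being minimal, has no isolated points. Take the points $p+\sigma s$ with $s>2$ and $\tau(s)\in M$, which lie in $X$ by (\ref{eq:back}). Apply to them all compositions of $T_{a}$ and $f$ in which $f$ is used only off $B$, and let $Y$ be the closure of the result. These compositions are local diffeomorphisms, so $Y$ is perfect. It is one of the sets considered at the start of the proof, and therefore $e$ is an end of $Y$. Hence there are $s_{1}>2$ with $\tau(s_{1})\in M$, a composition $w$, and a non-constant polynomial $q$, such that
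\[
w(p+\sigma s)=p+\sigma q(s)\bmod1\quad\text{and}\quad0<q(s)<\rho\qquad\text{for }s\text{ near }s_{1}.
\]

The polynomial $q$ is not a monomial. If $w=T_{a}^{k}$, then $q(s)=a^{k}s-\lambda$, and $\lambda\neq0$ because $q(s_{1})<1$. Otherwise $f$ is first applied at a point $x\in(0,1)$ with $x-p=\sigma(a^{k}s-\lambda)$, and again $\lambda\neq0$, because $|x-p|\leq1$. Then $q$ is a polynomial in $(a^{k}s-\lambda)^{d}$, and has a non-zero critical point.

By (\ref{eq:back}), $F=\tau\circ q\circ\tau^{-1}$ is a local self-map of $V$ near $\tau(s_{1})$, where $\tau^{-1}$ is the branch through $s_{1}$. We have $F'(\theta)=sq'(s)/q(s)$ with $s=\tau^{-1}(\theta)$. So $1/F'$ is a non-constant rational function of $b^{\theta}$. Such a function has an imaginary period, and hence is not affine. Thus $\Delta F$ has isolated zeros, and $F$ is non-degenerate at some point of $M$. This contradicts the choice of $M$.
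\end{proof}

\noindent\textbf{The exceptional sets}: If some $x\in X$ were irrational, its orbit would consist of distinct points of $X$, and would eventually stay in any given neighbourhood of the finite set $X'$. The proof of (\ref{eq:trapped}) shows that it would then land in $X'$, which is absurd. So $X$ consists of rationals.

For each end $e$ and small $\rho$, every element of $X_{e}\cap(0,\rho]$ is a power of $b$ times an element of the finite set $X_{e}\cap[\rho/b,\rho]$, where $b$ is a power of $a$ fixing the base point. Every point of $X'$ is eventually periodic. Hence there is a finite set $\Gamma\subseteq\Q\setminus\{0\}$ such that, if $z\in X'$ and $z+y\in X$ with $y\neq0$ small, then $y\in a^{\Z}\Gamma$.

Now let $z\in[0,1]$ be a limit of points $z+y_{n}\in\tX\cap(0,1)$ with $y_{n}\neq0$, and write $f(z+y)-f(z)=c_{z}y^{m}+\cdots$ with $c_{z}\neq0$. Both $z$ and $f(z)$ lie in $X'$ modulo $1$. So the quotients $(f(z+y_{n})-f(z))/y_{n}^{m}$ eventually lie in a finite union of sets $a^{\Z}\gamma$ with $\gamma\in\Q\setminus\{0\}$. They tend to $c_{z}\neq0$, so they are eventually equal to it. Thus $c_{z}\in\Q$ and $f(z+y)-f(z)\equiv c_{z}y^{m}$, which forces $z=p$ and $c=c_{z}$. Hence $X'=\{p\}$. Since $ap$ and $v=f(p)$ lie in $X'$ modulo $1$, both are congruent to $p$. This is alternative (\ref{case:monomial}).

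\section{Proof of Theorem \ref{thm:embedding}}\label{sec:embedding}

Let $X$ be the set of numbers whose base-$a$ digits form a sequence in the Fibonacci subshift of $\{0,1\}^{\mathbb{N}}$, the Sturmian coding of the golden rotation. It is an infinite minimal set of dimension zero, and a compact subset of $(0,1)$. The words of length $n$ in this subshift correspond to the arcs cut out by $n+1$ consecutive points of a rotation orbit. Since the golden ratio is badly approximable, these arcs have lengths between $1/(Cn)$ and $C/n$ for a constant $C$. So a word of length $n$ has at most $C^{2}n'/n$ extensions of length $n'\geq n$.

Let $f_{0}\in C^{k}(\T,\T)$ and $0<\varepsilon<1$. Put $\lambda=\|f_{0}'\|_{\infty}+1$ and $q=3(k+1)C^{2}$, and let $\beta\geq a$ be a power of $b$ with $\beta>(\lambda+5)q$. For $m\geq1$ let
\[
n_{m}=\Bigl\lceil\frac{m\log_{a}\beta}{k+1}\Bigr\rceil.
\]
Since $\lceil(m+1)\log_{a}\beta\rceil\leq3(k+1)n_{m}$, the part of $X$ in any $a$-adic interval $J$ of length $a^{-n_{m}}$ is covered by at most $q$ intervals of length $\beta^{-m-1}$.

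Fix a smooth $\chi:\T\to[0,1]$ that vanishes near $0$ and equals $1$ on $X$. We take $f=f_{0}+\sum_{m\geq m_{0}}g_{m}$, where
\[
g_{m}(x)=d_{m,J}\,\beta^{-m-1}\chi(T_{a}^{n_{m}}x)\qquad\text{for }x\in J,
\]
with digits $d_{m,J}\in\{0,\ldots,\beta-1\}$ to be chosen. Whatever the digits, $g_{m}$ is smooth and $\|g_{m}\|_{C^{k}}=O(\beta^{-m}a^{kn_{m}})=O(\beta^{-m/(k+1)})$. Fix $m_{0}$ so large that these bounds sum to less than $\varepsilon$. Then $f$ is $\varepsilon$-close to $f_{0}$ in $C^{k}$, and all partial sums are $\lambda$-Lipschitz.

We choose the digits by induction on $m$. Let $F=f_{0}+\sum_{m_{0}\leq i<m}g_{i}$. The set $\beta^{m}F(X\cap J)$ is covered by at most $q$ intervals of length $\lambda/\beta$, and adding $g_{m}$ to $F$ translates it by $d_{m,J}/\beta$. Each of these intervals is brought within $2/\beta$ of $\Z$ by at most $\lambda+5$ digits. So some digit keeps all of them at distance at least $2/\beta$ from $\Z$, and we choose it. The later terms contribute at most $\sum_{i>m}(\beta-1)\beta^{-i-1}=\beta^{-m-1}$ to $f$. Therefore
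\[
\dist(\beta^{m}f(x),\Z)\geq1/\beta\qquad\text{for all }x\in X\text{ and }m\geq m_{0}.
\]
It follows that $\dist(b^{n}f(x),\Z)\geq\beta^{-2}$ whenever $b^{n}\geq\beta^{m_{0}}$. The finitely many remaining sets $T_{b}^{n}f(X)$ are compact and of dimension zero. So the closure of $\bigcup_{n\geq0}T_{b}^{n}f(X)$ is a proper closed $T_{b}$-invariant set containing $f(X)$.

\end{document}
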